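\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\defi}[1]{{\bf\upshape\sffamily #1}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\oo}{\otimes}
\newcommand{\lra}{\longrightarrow}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Splitting jet bundles by finite differences]{Splitting jet bundles on the projective line by finite differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

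\begin{abstract}
The jet bundles of a line bundle on the projective line are direct sums of line bundles, whose degrees depend on the characteristic of the ground field. Kyomuhangi, Marangone, Raicu and Reed determined these degrees, along with the torus weights, in terms of a recursively defined involution. We give a short proof of their theorem by writing down the splitting. Each projection onto a summand comes from a function on the integers that is killed by a power of the difference operator and vanishes on two prescribed intervals. We construct these functions by an elementary induction.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

For a line bundle $\mc{L}$ on a smooth variety, the \defi{jet bundle} (or \defi{bundle of principal parts}) $\mc{P}^k(\mc{L})$ collects the order $k$ Taylor polynomials of the local sections of $\mc{L}$. On the projective line $\PP^1$ over a field $\kk$ of characteristic $p$, the bundle $\mc{P}^k(\OO(d))$ is a sum of line bundles, and one would like to know which ones. For $p=0$ the answer can be found in \cite{Per,DRS}. Maakestad \cite{Maa} showed that it changes with the characteristic already for $k=1$, and the general case was settled by Kyomuhangi, Marangone, Raicu and Reed \cite{KMRR24,KMRR}. The purpose of this note is to give a short, self-contained proof of their result. We state it in its equivariant form \cite[Theorems~1.1, 1.2 and~4.1]{KMRR}, writing $T$ for the diagonal torus in $\operatorname{GL}_2$ and $L_{u,v}$ for its $1$-dimensional representation of weight $(u,v)$.

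\begin{theorem}[\cite{KMRR}]\label{thm:split}
For all $k\geq 0$ and $d\in\ZZ$ there is a $T$-equivariant isomorphism
\[\mc{P}^k(\OO(d))\simeq\bigoplus_{i=0}^k L_{i,\sigma(i)}\oo\OO(d-i-\sigma(i)),\]
where $\sigma$ is the function described below. Moreover, $\sigma$ is an involution of $\{0,\dots,k\}$.
\end{theorem}

Throughout we set $r=k+1$ and $s=d+1$. In the range $-1\leq d\leq k$ one has, for every $p$,
\begin{equation}\label{eq:base}
\sigma(i)=\begin{cases} d-i & \text{if } i\leq d,\\ d+r-i & \text{if } i>d.\end{cases}
\end{equation}
If $p=0$ and $d$ is outside this range then $\sigma(i)=k-i$. If $p>0$ then
\begin{equation}\label{eq:sigma}
\sigma(i)=\sigma^s_r(i)=\xi^s_r(i)+r-1-i,
\end{equation}
where the integers $\xi^s_r(i)$, $0\leq i<r$, are determined by three rules, the first of which restates \eqref{eq:base}.
\begin{enumerate}
\item[(R1)] For $0\leq s\leq r$, we have $\xi^s_r(i)=s-r$ when $i<s$, and $\xi^s_r(i)=s$ when $i\geq s$.
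\item[(R2)] For any power $q\geq r$ of $p$, the function $\xi^s_r$ depends only on $s$ modulo $q$.
\item[(R3)] Let $q'$ be a power of $p$ with $r<s\leq pq'$, and let $b$ and $i_1$ be the remainders of $r$ and $i$ modulo $q'$. Then $\xi^s_r(i)=\xi^s_b(i_1)$ when $i_1<b$, and $\xi^s_r(i)=\xi^{s-r}_{q'-b}(i_1-b)$ when $i_1\geq b$.
\end{enumerate}

We deduce Theorem~\ref{thm:split} from an interpolation statement for functions $f:\ZZ\to\kk$. Let
\[\Delta f(n)=f(n+1)-f(n),\qquad V_r=\{f:\Delta^rf=0\}.\]
For $i,j\geq 0$, we say that $f$ has \defi{type} $(i,j)$ (relative to $d$) if it vanishes on the intervals of integers $[0,i)$ and $(d-j,d]$. Further zeros are allowed.

\begin{theorem}\label{thm:functions}
The function $\sigma$ is an involution of $[0,r)$, and for each $i\in[0,r)$ there exists $f_i\in V_r$ of type $(i,\sigma(i))$ with $f_i(i)\neq 0$.
\end{theorem}

In homogeneous coordinates $x_1,x_2$, the projection onto the $i$-th summand in Theorem~\ref{thm:split} is then given by the differential operator
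\[x_1^nx_2^{d-n}\longmapsto f_i(n)\,x_1^{n-i}x_2^{d-n-\sigma(i)}.\]

\begin{example}\label{ex:table}
For $p=3$, $k=4$, $d=6$ (the case of \cite[Example~1.5]{KMRR}), one can take functions with the following values. The row of $f_i$ starts with $i$ zeros and ends with $\sigma(i)$ zeros.
\[
\begin{array}{c|ccccccc|c}
n & 0&1&2&3&4&5&6&\sigma(i)\\ \hline
f_0 & 2&1&1&1&0&0&0&3\\
f_1 & 0&1&2&0&0&0&0&4\\
f_2 & 0&0&1&0&1&0&0&2\\
f_3 & 0&0&0&1&1&1&2&0\\
f_4 & 0&0&0&0&1&2&0&1
\end{array}
\]
The five rows give the summands $\OO(3),\OO(1),\OO(2),\OO(3),\OO(1)$ of $\mc{P}^4(\OO(6))$.
\end{example}

The criterion for semistability can be read off from Theorem~\ref{thm:split}.

\begin{corollary}[{\cite[Theorem~1.3]{KMRR}}]\label{cor:ss}
For $p=0$, the bundle $\mc{P}^k(\OO(d))$ fails to be semistable exactly when $0\leq d<k$. For $p>0$ and $k\geq1$, let $q'$ be the power of $p$ with $q'\leq k<pq'$. Then $\mc{P}^k(\OO(d))$ is semistable exactly when the remainder of $d$ modulo $pq'$ is at least $k$ and $d\equiv k$ or $-1\pmod{q'}$.
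\end{corollary}

The proof of Theorem~\ref{thm:split} in \cite{KMRR} rests on a recursion for the dual bundles, which first appeared in \cite[Section~3]{KMRR24}. It builds exact sequences of bundles from a local cohomology module, truncated divided powers and an Euler-type operator. It then splits them by proving vanishing results for $\operatorname{Ext}^1$, using a duality in cohomology, the equivariant form of Grothendieck's theorem, and bounds on torus weights. Our argument needs none of these tools, and it treats positive and negative $d$ together.

Several ideas that we use have earlier sources. Maakestad \cite[Section~5]{Maa} constructs explicit maps between line bundles and jet bundles, and tests their determinant on the two standard charts. Encoding a homogeneous differential operator by a polynomial that vanishes at certain lattice points is standard in toric geometry in characteristic zero (see \cite{Mus}), and splitting an equivariant bundle on $\PP^1$ by a basis adapted to two filtrations is an instance of Klyachko's theory \cite{Kly}. Of the three cases in our induction, the first and third are counterparts for functions of \cite[Corollary~3.7]{KMRR} and \cite[Lemma~3.10]{KMRR}. The main new step is the two-term formula \eqref{eq:two-terms}. It produces directly the summands that appear in \cite{KMRR} as quotients, so there is no extension left to split.

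\medskip

\noindent{\bf Organization.} Section~\ref{sec:prelim} recalls basic facts on finite differences, and attaches a map of bundles to a function of type $(i,j)$. Section~\ref{sec:functions} contains the proof of Theorem~\ref{thm:functions}. Theorem~\ref{thm:split} and Corollary~\ref{cor:ss} are deduced in Section~\ref{sec:split}.

\section{Preliminaries}\label{sec:prelim}

The field $\kk$ is arbitrary, intervals consist of integers, and $1$ counts as a power of $p$. We write $\PP^1=\operatorname{Proj}\kk[x_1,x_2]$, and let $T$ act on $x_1^ux_2^v$ with weight $(u,v)$.

\subsection{Finite differences}\label{subsec:diff}

For $m\geq 0$ we have
\begin{equation}\label{eq:Delta}
\Delta^mf(n)=\sum_{l=0}^m(-1)^{m-l}\binom{m}{l}f(n+l).
\end{equation}
The coefficients of $f(n)$ and $f(n+m)$ are $\pm1$, so the recurrence $\Delta^mf=g$ can be solved both forwards and backwards. This gives the first of the following standard facts.
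\begin{enumerate}
\item[(D1)] For any $g$, the equation $\Delta^mf=g$ has a unique solution with prescribed values at $m$ consecutive integers. In particular, $\dim V_m=m$.
\item[(D2)] The functions $\binom{n}{l}$, $0\leq l<m$, form a basis of $V_m$, and every $f\in V_m$ satisfies Newton's formula $f(n)=\sum_{l<m}\Delta^lf(0)\binom{n}{l}$ for all $n\in\ZZ$. This follows from $\Delta\binom{n}{l}=\binom{n}{l-1}$.
\item[(D3)] The reflection $f\mapsto\bar f$, where $\bar f(n)=f(d-n)$, preserves $V_m$ by \eqref{eq:Delta}.
\item[(D4)] If $p>0$ and $q$ is a power of $p$, then \eqref{eq:Delta} reads $\Delta^qf(n)=f(n+q)-f(n)$. Hence the functions in $V_m$ are $q$-periodic for $m\leq q$.
\end{enumerate}

\subsection{Maps from jet bundles to line bundles}\label{subsec:maps}

On the chart $x_2\neq0$ we use the coordinate $t=x_1/x_2$, and trivialize each $\OO(m)$ by $x_2^m$. By definition, $\mc{P}^k(\OO(d))$ is given there by the $\kk[t]$-module $\kk[t,\eps]/(\eps^r)$, with basis $1,\eps,\dots,\eps^k$, and the jet of a section $h(t)$ is $h(t+\eps)$. On the chart $x_1\neq 0$ we use $\bar t=x_2/x_1$, $x_1^m$ and $\bar\eps$ in the same way. On the overlap, $\mc{P}^k(\OO(d))$ is generated by the jets of the monomials $x_1^nx_2^{d-n}$, $n\in\ZZ$.

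\begin{lemma}\label{lem:maps}
If $f\in V_r$ has type $(i,j)$, then the formulas
\begin{equation}\label{eq:charts}
\eps^l\longmapsto\Delta^lf(0)\,t^{\,l-i},\qquad \bar\eps^{\,l}\longmapsto\Delta^l\bar f(0)\,\bar t^{\,l-j}\qquad(0\leq l\leq k)
\end{equation}
define a $T$-equivariant map $\mc{P}^k(\OO(d))\lra L_{i,j}\oo\OO(d-i-j)$.
\end{lemma}

\begin{proof}
By \eqref{eq:Delta} we have $\Delta^lf(0)=0$ for $l<i$ and $\Delta^l\bar f(0)=0$ for $l<j$, so each formula is regular on its chart. By (D2), the first one sends $(t+\eps)^n=\sum_l\binom{n}{l}t^{n-l}\eps^l$ to $f(n)\,t^{n-i}$. By (D2) and (D3), the second one sends $(\bar t+\bar\eps)^{d-n}$ to $\bar f(d-n)\,\bar t^{\,d-n-j}$. Thus both send the jet of $x_1^nx_2^{d-n}$ to $f(n)\,x_1^{n-i}x_2^{d-n-j}$, and they agree on the overlap. The resulting map lowers weights by $(i,j)$, so it becomes equivariant once the target is twisted by $L_{i,j}$.
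\end{proof}

\section{Constructing the functions $f_i$}\label{sec:functions}

This section is devoted to Theorem~\ref{thm:functions}. We first treat the cases where $\sigma$ is given by a closed formula. The other cases are handled by induction on $r$, multiplying periodic functions by suitable step functions.

\subsection{The non-recursive cases}\label{subsec:base}

Suppose that $-1\leq d\leq k$. By \eqref{eq:base}, $\sigma$ reverses each of the intervals $[0,d]$ and $(d,k]$, so it is an involution. Let $I=[0,r)$ if $i\leq d$, and $I=(i-r,i]$ if $i>d$. In either case $I$ consists of $r$ consecutive integers, and $I\setminus\{i\}$ contains both $[0,i)$ and $(d-\sigma(i),d]$. Using (D1), we take $f_i\in V_r$ to be $1$ at $i$ and $0$ on the rest of $I$.

Suppose next that $p=0$ and that $d<-1$ or $d>k$, so that $\sigma$ is the involution $i\mapsto k-i$. We take $f_i(n)=\binom{n}{i}\binom{d-n}{k-i}$. This is a polynomial of degree $k$ and type $(i,k-i)$, and $f_i(i)=\binom{d-i}{k-i}\neq0$.

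\subsection{Step functions}\label{subsec:step}

Assume that $p>0$ and let $q'$ be a power of $p$. For $u,v\geq0$ we set
\[X(n)=\left\lfloor\frac{n}{q'}\right\rfloor,\qquad Y(n)=\left\lfloor\frac{d-n}{q'}\right\rfloor,\qquad B_{u,v}=\prod_{l=0}^{u-1}(X-l)\cdot\prod_{l=0}^{v-1}(Y-l),\]
and regard $B_{u,v}$ as a function with values in $\kk$.

\begin{lemma}\label{lem:step}
Let $g:\ZZ\to\kk$ be $q'$-periodic.
\begin{enumerate}
\item[(i)] If $g$ has type $(i_1,j_1)$, then $B_{u,v}\,g$ has type $(uq'+i_1,vq'+j_1)$.
\item[(ii)] $\Delta^{(u+v)q'}(B_{u,v}\,g)=(-1)^v(u+v)!\,g$.
\item[(iii)] If $d<pq'$ and $uq'\leq n\leq d-vq'$, then $B_{u,v}(n)\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The factor $B_{u,v}$ vanishes on $[0,uq')$ and $(d-vq',d]$. By periodicity, $g$ vanishes on the adjacent intervals $[uq',uq'+i_1)$ and $(d-vq'-j_1,d-vq']$.

(ii) Replacing $n$ by $n+mq'$ turns $X,Y,g$ into $X+m,Y-m,g$. So $(B_{u,v}\,g)(n+mq')$ is a polynomial in $m$ of the form $(-1)^vg(n)\,m^{u+v}+(\text{lower terms})$. By (D4), $\Delta^{q'}$ acts on it as the difference operator in $m$.

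(iii) We have $u\leq X(n)<p$ and $v\leq Y(n)<p$, so each factor of $B_{u,v}(n)$ lies in $[1,p)$.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:functions}}

By Section~\ref{subsec:base} we may assume that $p>0$. We use induction on $r$, for all $d$ at once. Let $q$ be the least power of $p$ with $q\geq r$. By (R2) and (D4), the statement depends only on $d$ modulo $q$, so we take $0\leq d<q$. Section~\ref{subsec:base} covers $d<r$, and in particular $r=1$. We are left with $q'<r\leq d<q$, where $q'=q/p$. Write
\[r=aq'+b,\qquad i=i_0q'+i_1,\qquad\text{with }0\leq b,i_1<q'.\]
The induction hypothesis applies to $q'-b$, and to $b$ if $b>0$. Substituting \eqref{eq:sigma} into (R3), and using (R2) to replace $s-r$ by $s-b$, we find
\begin{equation}\label{eq:rec}
\sigma(i)=\begin{cases}
(a-i_0)q'+\sigma^s_b(i_1) & \text{if } i_1<b,\\
(a-1-i_0)q'+b+\sigma^{s-b}_{q'-b}(i_1-b) & \text{if } i_1\geq b.
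\end{cases}
\end{equation}
As $i$ runs over $[0,r)$, the pair $(i_0,i_1)$ runs over the two rectangles $[0,a]\times[0,b)$ and $[0,a-1]\times[b,q')$. By \eqref{eq:rec} and induction, $\sigma$ acts on each rectangle by an involution in each coordinate, so $\sigma$ is an involution. We now fix $i$, put $j=\sigma(i)$, and construct $f=f_i$. Note that $d-aq'\geq b$.

\smallskip

\noindent{\bf Case 1: $i_1<b$.} By induction there is $g\in V_b$ of type $(i_1,\sigma^s_b(i_1))$ with $g(i_1)\neq0$. It is $q'$-periodic by (D4), and we set
\[f=B_{i_0,a-i_0}\,g.\]
By Lemma~\ref{lem:step}(i) and \eqref{eq:rec}, $f$ has type $(i,j)$. Part (ii) gives $\Delta^rf=\pm a!\,\Delta^bg=0$. Since $i+(a-i_0)q'=aq'+i_1\leq d$, part (iii) gives $f(i)\neq0$.

\smallskip

\noindent{\bf Case 2: $b\leq i_1\leq d-aq'$.} By \eqref{eq:rec} we have $j=j_0q'+j_1$, where
\[j_0=a-1-i_0\geq0,\qquad j_1=b+\sigma^{s-b}_{q'-b}(i_1-b)<q'.\]
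The induction hypothesis, with $(q'-b,d-b)$ in place of $(r,d)$, provides $g\in V_{q'-b}$ that vanishes on $[0,i_1-b)$ and $(d-j_1,d-b]$, with $g(i_1-b)\neq0$. We sum this function $b$ times, once starting from the left and once from the right. That is, we use (D1) to define $G$ and $H$ by
\[\Delta^bG=\Delta^bH=g,\qquad G=0\text{ on }[0,b),\qquad H=0\text{ on }(d-b,d].\]
Both lie in $V_{q'}$, so they are $q'$-periodic. By \eqref{eq:Delta}, the equations $\Delta^bG(n)=g(n)$ for $n=0,1,\dots,i_1-b$ show in turn that $G$ vanishes on $[0,i_1)$ and that $G(i_1)=g(i_1-b)\neq0$. In the same way, the equations $\Delta^bH(n)=0$ for $n\in(d-j_1,d-b]$, taken in decreasing order, show that $H$ vanishes on $(d-j_1,d]$. We set
\begin{equation}\label{eq:two-terms}
f=B_{i_0,j_0+1}\,G+B_{i_0+1,j_0}\,H.
\end{equation}
Since $i_0+j_0+1=a$, Lemma~\ref{lem:step}(ii) gives
\[\Delta^rf=(-1)^{j_0}a!\,\Delta^b(H-G)=0.\]
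By part (i), the two terms of \eqref{eq:two-terms} have types $(i,(j_0+1)q')$ and $((i_0+1)q',j)$. As $i<(i_0+1)q'$ and $j<(j_0+1)q'$, both terms have type $(i,j)$, and the second one vanishes at $i$. Therefore $f$ has type $(i,j)$ and $f(i)=B_{i_0,j_0+1}(i)\,G(i_1)$. This is non-zero by part (iii), because $i+(j_0+1)q'=aq'+i_1\leq d$.

\smallskip

\noindent{\bf Case 3: $i_1>d-aq'$.} Here $0<s-r\leq i_1-b<q'-b$, so (R3) and (R1) give $\xi^s_r(i)=s-r$, that is, $j=d-i$. Thus $j=j_0q'+j_1$, where
\[j_0=a-1-i_0\geq0,\qquad j_1=q'+(d-aq')-i_1\in(0,q').\]
Let $g$ be the indicator function of $i+q'\ZZ$. It has type $(i_1,j_1)$, since $i_1\equiv d-j_1\equiv i\pmod{q'}$ and $i_1,j_1<q'$. We set
\[f=B_{i_0,j_0}\,g.\]
By Lemma~\ref{lem:step}(i), $f$ has type $(i,j)$. Part (ii) gives $\Delta^{aq'}f=\pm(a-1)!\,\Delta^{q'}g=0$, so $f\in V_r$. Since $i+j_0q'\leq i+j=d$, part (iii) gives $f(i)\neq0$. This completes the induction.\qed

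\begin{example}
In Example~\ref{ex:table} we have $q'=3$, $a=1$, $b=2$. Case~1, with $g=1$ and $g=n$, gives $f_0=Y$, $f_1=nY$, $f_3=X$ and $f_4=nX$. Case~2, with $g=1$, gives $f_2=Y\binom{n}{2}+X\binom{6-n}{2}$.
\end{example}

\section{The splitting of jet bundles}\label{sec:split}

It remains to check that the maps attached to $f_0,\dots,f_k$ combine to an isomorphism.

\begin{proof}[Proof of Theorem~\ref{thm:split}]
By Theorem~\ref{thm:functions}, $\sigma$ is an involution. Applying Lemma~\ref{lem:maps} to the functions $f_i$, we obtain a $T$-equivariant map
\[\Phi:\mc{P}^k(\OO(d))\lra\bigoplus_{i=0}^kL_{i,\sigma(i)}\oo\OO(d-i-\sigma(i)).\]
The matrix $(f_i(n))_{0\leq i,n\leq k}$ is triangular with non-zero diagonal, so the $f_i$ form a basis of $V_r$. By (D3), so do the $\bar f_i$. It follows from (D2) that the scalar matrices $C=(\Delta^lf_i(0))_{i,l}$ and $\bar C=(\Delta^l\bar f_i(0))_{i,l}$ are invertible. According to \eqref{eq:charts}, the determinants of $\Phi$ on the two charts are
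\[\det(C)\cdot t^{\,\sum l-\sum i}\qquad\text{and}\qquad\det(\bar C)\cdot\bar t^{\,\sum l-\sum\sigma(i)},\]
where $i$ and $l$ run from $0$ to $k$. Both exponents are zero, the second because $\sigma$ is a permutation. Both determinants are therefore units, and $\Phi$ is an isomorphism.
\end{proof}

\begin{remark}
For $d\geq r-1$, the bundle denoted $\mc{F}^d_r$ in \cite{KMRR} is $\mc{P}^{r-1}(\OO(d))^\vee\oo L_{d,d}$, so by Theorem~\ref{thm:split} its summands are $L_{d-i,d-\sigma(i)}\oo\OO(i+\sigma(i)-d)$. This recovers the recursion \cite[Theorem~3.1]{KMRR}. Its part (1) holds by definition, and parts (2), (3), (4) translate into (R2), formula \eqref{eq:base} with $d-q$ in place of $d$, and formula \eqref{eq:rec}, respectively.
\end{remark}

We end with the semistability criterion, which we deduce from the splitting in the same way as \cite{KMRR}.

\begin{proof}[Proof of Corollary~\ref{cor:ss}]
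A bundle on $\PP^1$ is semistable when all its summands have the same degree. For $\mc{P}^k(\OO(d))$ this means that $i+\sigma(i)$ always equals its average $k$, which settles the case $p=0$. For $p>0$ it means that $\xi^s_r=0$, and we may take $1\leq s\leq pq'$. We have to show that $\xi^s_r=0$ exactly when $s\geq r$ and $s\equiv0$ or $r\pmod{q'}$. For $s\leq r$ this is clear from (R1). For $s>r$, let $b$ and $c$ be the remainders of $r$ and $s$ modulo $q'$. By (R2) and (R3), the values of $\xi^s_r$ are those of $\xi^c_b$ (none if $b=0$) together with those of $\xi^{c-b}_{q'-b}$. By (R1) and (R2), the first function is non-zero if $0<c<b$, the second is non-zero if $c>b$, and both vanish if $c\in\{0,b\}$.
\end{proof}

\end{document}
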